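# A short proof of the Polyakov formula for sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Aldana–Rowlett formula for the derivative of the determinant of the Dirichlet Laplacian on a circular sector with respect to its angle. We also prove the weighted heat trace expansion on which the formula rests. The proof compares the sector with the disk, using the first variation of a Bessel zero and Poisson summation. It works for every positive angle.

## 1. The theorem and previous work

For $\alpha>0$ let $S_\alpha=\{0<r<1,\ 0<\theta<\alpha\}$, with metric $dr^2+r^2d\theta^2$. Let $\Delta_\alpha\ge0$ be its Dirichlet (Friedrichs) Laplacian, $\zeta_\alpha$ its spectral zeta function, and $\det\Delta_\alpha=e^{-\zeta_\alpha'(0)}$. Write $\gamma$ for Euler's constant, and put
$$
b=\frac\pi\alpha,\qquad f(r)=1+\log r,\qquad W_\alpha=\{k\in\mathbb Z\setminus\{0\}:\ -\pi\le 2k\alpha<\pi\}.
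$$

**Theorem.** *The following hold for every $\alpha>0$.*

**(a)** *The operator $fe^{-t\Delta_\alpha}$ is trace class. As $t\downarrow0$, locally uniformly in $\alpha$,*
$$
T_\alpha(t):=\operatorname{Tr}(fe^{-t\Delta_\alpha})=a_0t^{-1}+a_1t^{-1/2}+a_{2,0}\log t+a_{2,1}+O(t^{1/2}).\tag{1}
$$

**(b)** *The function $\zeta_\alpha$ continues holomorphically to $0$, the determinant is $C^1$ in $\alpha$, and*
$$
-\frac{d}{d\alpha}\log\det\Delta_\alpha=\frac2\alpha\,(a_{2,1}-\gamma a_{2,0}).\tag{2}
$$
*Changing the radius to $R$ multiplies the determinant by $R^{-2\zeta_\alpha(0)}$.*

**(c)** *The derivative (2) equals*
$$
\begin{aligned}
&\frac1{3\pi}+\frac{\pi}{12\alpha^2}+\sum_{k\in W_\alpha}\frac{-2\gamma+\log2-\log(1-\cos2k\alpha)}{4\pi(1-\cos 2k\alpha)}\\
&\quad+\frac{\sin\pi b}{8\pi\alpha}\int_{-\infty}^\infty\frac{2\gamma-\log2+\log(1+\cosh u)}{(1+\cosh u)(\cosh bu-\cos\pi b)}\,du,
\end{aligned}\tag{3}
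$$
*where the last term is omitted if $b$ is an integer. At $\alpha=\pi/2$ the value is $\frac2{3\pi}-\frac\gamma{4\pi}$.*

For $\alpha<\pi$ these are Theorems 1–4 of Aldana and Rowlett [1], in corrected form. The original statements need two corrections.

- Theorems 3 and 4 omit a term $1/(4\pi)$, which the authors supplied in [2].
- The integral printed in Theorem 4 has $-\gamma$ where (3) has $2\gamma$. Both the computation at the end of [1, §6] and the later statement in [3, §1.3] agree with (3).

### Previous proofs

The only earlier proof of (1) and (2) that I know is in [1]. It differentiates a family of operators whose domains are varying weighted $b$-Sobolev spaces. It then glues five model heat kernels, treats the two right-angled corners by blow-ups, and evaluates Carslaw's contour integral with a case analysis of its poles.

A second route computes the determinant itself through contour integrals, uniform large-order asymptotics of Bessel functions, and the Barnes zeta function. It is due to Bordag, Kirsten and Dowker [4]; see also Spreafico [5] for cones. Aldana, Kirsten and Rowlett [3] apply it to sectors, and return to the variational formula of [1] to obtain the form (3). This route does not address the weighted trace (1).

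Kalvin's general formulas for conical surfaces [6] and geodesic polygons [7] build on the cone determinant of [5]. Krusell [8] allows corners of any angle, but her conformal factors are smooth and so do not change the angles.

### What is new

The contribution is the proof. Three observations replace the machinery above.

1. The conformal variation can be carried out on one Bessel zero at a time, where it is a Wronskian identity.
2. At order zero, the same identity says that the radial mode contributes *exactly nothing* to the trace weighted by $f$. We may therefore sum over all $n\in\mathbb Z$ instead of $n\ge1$. The straight edges, the two right-angled corners and the reflected heat kernel then never appear.
3. As a function of the order $\nu$, the radial heat kernel is a mixture of Gaussians $e^{-\nu^2\tau}$. Jacobi's theta identity therefore compares the sector with the disk, uniformly in $r$ and with exponentially small error.

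The outcome is identity (12) below, which is sharper than (1). No result about heat asymptotics or determinants on singular spaces is used.

## 2. Notation and classical facts

Constants $C,c>0$, and those implied by $O(\cdot)$, are uniform for $\alpha$ in compact subsets of $(0,\infty)$.

### Bessel functions

We use the following facts from [9]. The positive zeros $j_{\nu,l}$ of $J_\nu$ are smooth in $\nu>-1$, and $j_{0,l}=\pi(l-\frac14)+O(1/l)$. For $\nu\ge0$ and $x,\varepsilon>0$,
$$
I_\nu(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{x\cos\theta}\cos\nu\theta\,d\theta-\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{-x\cosh u-\nu u}\,du,\tag{4}
$$
$$
\int_0^\infty e^{-x\cosh\varepsilon}I_\nu(x)\,dx=\frac{e^{-\nu\varepsilon}}{\sinh\varepsilon}.\tag{5}
$$

Let $L_\nu=-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$. Its Friedrichs extension in $L^2((0,1),r\,dr)$ has eigenvalues $\lambda_{\nu,l}=j_{\nu,l}^2\ge j_{0,1}^2>2$. The normalized eigenfunctions $\psi_{\nu,l}$ are multiples of $J_\nu(j_{\nu,l}r)$. The heat kernels of $L_\nu$ on $(0,1)$ and on $(0,\infty)$ have diagonals
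$$
h_\nu(t,r)=\sum_{l\ge1}e^{-t\lambda_{\nu,l}}\psi_{\nu,l}(r)^2,\qquad p_\nu(t,r)=\frac1{2t}e^{-r^2/2t}I_\nu\Big(\frac{r^2}{2t}\Big),
$$
respectively. The second formula is Weber's integral.

Separation of variables gives $\Delta_\alpha=\bigoplus_{n\ge1}L_{nb}$. For the unit disk $\mathbb D$ it gives $\Delta_{\mathbb D}=\bigoplus_{n\in\mathbb Z}L_{|n|}$.

### The smooth disk

For $\phi\in C^\infty(\overline{\mathbb D})$, the classical heat expansion [10] reads
$$
\operatorname{Tr}(\phi e^{-t\Delta_{\mathbb D}})=\frac1{4\pi t}\int_{\mathbb D}\phi-\frac1{8\sqrt{\pi t}}\int_{\partial\mathbb D}\phi+\int_{\partial\mathbb D}\Big(\frac{\phi}{12\pi}+\frac{\partial_r\phi}{8\pi}\Big)+O(t^{1/2}).\tag{6}
$$

### The Feynman–Kac formula

Let $g_t(z,z')=(4\pi t)^{-1}e^{-|z-z'|^2/4t}$. Let $\mathbb P^t_{z,z'}$ be the law of the corresponding planar Brownian bridge $\omega:[0,t]\to\mathbb R^2$ from $z$ to $z'$. Suppose $\Omega\subset\mathbb R^2$ is open and $V\ge0$ is smooth on $\Omega$. Then the Friedrichs extension of $\Delta+V$ on $\Omega$ has heat kernel
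$$
g_t(z,z')\int_{\{\omega\subset\Omega\}}\exp\Big(-\int_0^tV(\omega(\sigma))\,d\sigma\Big)\,d\mathbb P^t_{z,z'}.
$$
See [11]; potentials unbounded at $\partial\Omega$ are covered by exhaustion and monotone convergence.

Call a path *large* if $\max_\sigma|\omega(\sigma)-\omega(0)|\ge\frac14$. For $t\le1$ and all $z,z'$,
$$
g_t(z,z')\,\mathbb P^t_{z,z'}(\omega\text{ is large})\le Ce^{-c/t}.\tag{7}
$$
If $|z-z'|\ge\frac18$, the factor $g_t$ gives this bound. Otherwise write $\omega$ as a line segment plus a bridge from $0$ to $0$. One coordinate of that bridge must reach $\pm\frac1{16}$, which has probability at most $4e^{-1/(256t)}$ by the reflection principle.

## 3. Three lemmas

Put $w_{\nu,l}=\int_0^1f\,\psi_{\nu,l}^2\,r\,dr$. The first lemma is a one-dimensional form of the conformal variation used in [1].

**Lemma 1.** *For $\nu\ge0$ we have $\nu\,\partial_\nu\lambda_{\nu,l}=2\lambda_{\nu,l}w_{\nu,l}$. In particular, $w_{0,l}=0$.*

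*Proof.* Let $\nu>0$ and $\lambda=\lambda_{\nu,l}$, and substitute $r=e^{-y/\nu}$. The function $v(y)=J_\nu(j_{\nu,l}e^{-y/\nu})$ satisfies
$$
v''=(1-U)v,\qquad v(0)=0,\qquad U=\lambda\nu^{-2}e^{-2y/\nu}.
$$
Write a dot for $\partial_\nu$ at fixed $y$. Differentiating the equation gives
$$
(v'\dot v-v\dot v')'=\dot Uv^2.
$$
The bracket vanishes at $y=0$, since $v(0)=\dot v(0)=0$. It vanishes at infinity, since the power series of $J_\nu$ shows that $v,v',\dot v,\dot v'$ are $O(e^{-y})$. Hence $\int_0^\infty\dot Uv^2\,dy=0$. This is the claimed identity, because
$$
\frac{\dot U}{U}=\frac{\dot\lambda}\lambda-\frac2\nu(1+\log r),\qquad U\,dy=-\frac\lambda\nu\,r\,dr.
$$
The case $\nu=0$ follows by continuity. ∎

Next define a signed measure $m=m_\alpha$ on $(0,\infty)$ by
$$
\int\phi(q)\,dm(q)=\frac1b\sum_{k\in W_\alpha}\phi(\sin^2k\alpha)-\frac1\pi\int_0^\infty\phi\Big(\cosh^2\frac u2\Big)\kappa(u)\,du,\tag{8}
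$$
where
$$
\kappa(u)=\frac{\sin\pi b}{\cosh bu-\cos\pi b}\qquad(u>0).
$$
If $b$ is an integer, then $\kappa=0$. Otherwise, with $\delta=2|\sin(\pi b/2)|$, we have $|\kappa(u)|\le2\delta/(b^2u^2+\delta^2)$, so $\int_0^\infty|\kappa|\le\pi/b$. Thus $m$ has total variation at most $C$ and is supported in $[c,\infty)$. Note that $m_\pi=0$.

The next lemma is the Sommerfeld–Carslaw formula [12] for a cone, on the diagonal. We include a proof.

**Lemma 2.** *For all $t,r>0$,*
$$
\sum_{n\in\mathbb Z}p_{|n|b}(t,r)=\frac1{2t}\Big(\frac1b+\int e^{-qr^2/t}\,dm(q)\Big)\le\frac Ct.\tag{9}
$$
*Moreover, $\int q^{-1}\,dm=\frac13(b-b^{-1})$.*

*Proof.* Put $\nu=|n|b$ in (4), sum over $|n|\le N$, and let $N\to\infty$.

The first terms give $b^{-1}$ times the Fourier series, at $0$, of the $2\alpha$-periodization of $e^{x\cos\theta}\mathbf 1_{[-\pi,\pi]}(\theta)$. By Dirichlet's theorem their sum is
$$
\frac1b\sum_{-\pi\le2k\alpha<\pi}e^{x\cos2k\alpha}.
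$$
Here the two endpoint terms of weight $\frac12$, if present, have been combined into one.

The second terms vanish if $b$ is an integer. Otherwise the geometric series
$$
2\sum_{n\ge1}e^{-nbu}\sin(n\pi b)=\kappa(u)
$$
has partial sums bounded uniformly in $u>0$, so we may sum under the integral. In both cases
$$
\sum_{n\in\mathbb Z}I_{|n|b}(x)=e^x\Big(\frac1b+\int e^{-2qx}\,dm(q)\Big).
$$
Taking $x=r^2/2t$ gives (9).

Applying (5) to the same identity gives
$$
\int\frac{dm(q)}{2q+\cosh\varepsilon-1}=\frac{\coth(b\varepsilon/2)-b^{-1}\coth(\varepsilon/2)}{\sinh\varepsilon}.
$$
The right side tends to $\frac16(b-b^{-1})$ as $\varepsilon\downarrow0$, which proves the last assertion. ∎

The third lemma is the comparison with the disk. The Gaussian mixture in its proof is familiar from Yor's work on Brownian windings [13].

**Lemma 3.** *Uniformly for $0<r<1$ and $0<t\le1$,*
$$
\sum_{n\in\mathbb Z}h_{|n|b}(t,r)=\frac1b\sum_{n\in\mathbb Z}h_{|n|}(t,r)+\frac1{2t}\int e^{-qr^2/t}\,dm(q)+O(e^{-c/t}).
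$$

*Proof.* Consider the measure on paths
$$
\mu=\int_0^{2\pi}g_t(r,re^{i\theta})\,\mathbb P^t_{r,re^{i\theta}}\,d\theta,
$$
which has mass at most $1/(2t)$. Almost every path misses the origin, so $\tau=\int_0^t|\omega(\sigma)|^{-2}d\sigma$ lies in $(0,\infty)$. Let $E$ be the set of paths that leave $\mathbb D$.

The operator $L_\nu$ is the radial part of $\Delta+\nu^2|z|^{-2}$. Feynman–Kac on the punctured plane and the punctured disk therefore gives
$$
p_\nu(t,r)=\int e^{-\nu^2\tau}\,d\mu,\qquad h_\nu(t,r)=\int_{E^c}e^{-\nu^2\tau}\,d\mu.\tag{10}
$$
Apply (9) for the angles $\alpha$ and $\pi$. It shows that the error term in the lemma is exactly $-\int_E\Theta(\tau)\,d\mu$, where
$$
\Theta(\tau)=\sum_{n\in\mathbb Z}e^{-n^2b^2\tau}-\frac1b\sum_{n\in\mathbb Z}e^{-n^2\tau}
=\frac1b\sqrt{\frac\pi\tau}\,\sum_{k\ne0}\big(e^{-k^2\alpha^2/\tau}-e^{-k^2\pi^2/\tau}\big).
$$
The second equality is Jacobi's identity, in which the terms $k=0$ cancel. Comparing the two sums over $n$ with their integrals gives $|\Theta|\le1+1/b$. The sum over $k$ gives $|\Theta(\tau)|\le Ce^{-c/\tau}$ for $\tau\le4$.

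Large paths contribute $O(e^{-c/t})$, by (7) and the boundedness of $\Theta$. A path in $E$ that is not large meets the unit circle and has diameter at most $\frac12$. It therefore stays in $|z|\ge\frac12$, so $\tau\le4t$. Such paths contribute at most $Ct^{-1}e^{-c/(4t)}$. Decreasing $c$ completes the proof. ∎

## 4. Proof of the theorem

### Part (a)

By (10) we have $0\le h_\nu\le p_\nu$. Hence (9) bounds the Hilbert–Schmidt norm, for any radial function $\phi$:
$$
\|\phi\,e^{-t\Delta_\alpha/2}\|_{HS}^2=\int_0^1|\phi|^2\sum_{n\ge1}h_{nb}(t,r)\,r\,dr\le\frac Ct\int_0^1|\phi|^2\,r\,dr.\tag{11}
$$
Taking $\phi=f$ and $\phi=1$ shows that $fe^{-t\Delta_\alpha}$ is a product of two Hilbert–Schmidt operators, so it is trace class. Since $w_{0,l}=0$ by Lemma 1,
$$
T_\alpha(t)=\sum_{n,l\ge1}w_{nb,l}\,e^{-t\lambda_{nb,l}}=\frac12\int_0^1f(r)\sum_{n\in\mathbb Z}h_{|n|b}(t,r)\,r\,dr.
$$

Insert Lemma 3. In the term containing $m$, extending the $r$-integral to infinity costs $O(e^{-c/t})$. The substitution $y=qr^2/t$ gives
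$$
\frac1{2t}\int_0^\infty f(r)e^{-qr^2/t}\,r\,dr=\frac1{4q}\int_0^\infty\Big(1+\frac12\log\frac{ty}q\Big)e^{-y}\,dy=\frac{2-\gamma+\log(t/q)}{8q}.
$$
Therefore
$$
\boxed{\;T_\alpha(t)=\frac\alpha{2\pi}\operatorname{Tr}(fe^{-t\Delta_{\mathbb D}})+\int\frac{2-\gamma+\log(t/q)}{16q}\,dm(q)+O(e^{-c/t}).\;}\tag{12}
$$

Expansion (6) remains valid for $\phi=f$. Indeed, $f$ is a smooth function plus an integrable function supported in $|z|\le\frac12$. On that set the diagonal of the disk's heat kernel is $(4\pi t)^{-1}+O(e^{-c/t})$, by Feynman–Kac and (7). Since $\int_{\mathbb D}f=\pi/2$ and $f(1)=f'(1)=1$, we get
$$
\operatorname{Tr}(fe^{-t\Delta_{\mathbb D}})=\frac1{8t}-\frac{\sqrt\pi}{4\sqrt t}+\frac5{12}+O(t^{1/2}).
$$
Substitute this into (12) and use $\int q^{-1}dm=\frac13(b-b^{-1})$. This proves (1), with
$$
\begin{gathered}
a_0=\frac\alpha{16\pi},\qquad a_1=-\frac\alpha{8\sqrt\pi},\qquad a_{2,0}=\int\frac{dm}{16q}=\frac{b-b^{-1}}{48},\\
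a_{2,1}=\frac1{6b}+\frac b{24}-\int\frac{\gamma+\log q}{16q}\,dm.
\end{gathered}\tag{13}
$$

### Part (b)

We first record continuity in $\alpha$ and decay in $t$. The sum $\sum_{n\ge1}e^{-n^2b^2\tau}$ is continuous and decreasing in $b$. So $T_\alpha(t)$ is continuous in $\alpha$, by (10) and dominated convergence. The coefficients $a_0,a_1,a_{2,0}$ are continuous by (13). Then so is $a_{2,1}$, because (1) expresses it as a locally uniform limit of continuous functions.

All eigenvalues exceed $2$, so $e^{-t\lambda}\le e^{-t}e^{-t\lambda/2}$. Thus (11), with $\phi=|f|^{1/2}$, gives
$$
\sum_{n,l\ge1}|w_{nb,l}|\,e^{-t\lambda_{nb,l}}\le Ct^{-1}e^{-t}\qquad(t>0).\tag{14}
$$

For $\operatorname{Re}s>1$ put
$$
G_\alpha(s)=s\sum_{n,l\ge1}w_{nb,l}\,\lambda_{nb,l}^{-s}=\frac s{\Gamma(s)}\int_0^\infty t^{s-1}T_\alpha(t)\,dt.
$$
Since $nb=n\pi/\alpha$, Lemma 1 says that
$$
\partial_\alpha\lambda_{nb,l}^{-s}=\frac{2s}\alpha\,w_{nb,l}\,\lambda_{nb,l}^{-s}.
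$$
Integrate in $\alpha$ and sum over $n,l$, which (14) justifies. For every $\beta>0$ we obtain
$$
\zeta_\beta(s)=\zeta_\pi(s)+\int_\pi^\beta\frac2\alpha\,G_\alpha(s)\,d\alpha.\tag{15}
$$

Split the integral defining $G_\alpha$ at $t=1$. By (1) and (14),
$$
G_\alpha(s)=\frac s{\Gamma(s)}\Big(\frac{a_0}{s-1}+\frac{a_1}{s-\frac12}-\frac{a_{2,0}}{s^2}+\frac{a_{2,1}}s+e_\alpha(s)\Big).
$$
Here $e_\alpha(s)$ is holomorphic for $\operatorname{Re}s>-\frac12$ and jointly continuous in $(\alpha,s)$. Since $s/\Gamma(s)=s^2+\gamma s^3+O(s^4)$, the function $G_\alpha$ is regular at $0$, and
$$
G_\alpha'(0)=a_{2,1}-\gamma a_{2,0}.
$$

Also $2\zeta_\pi(s)=\zeta_{\mathbb D}(s)-\sum_lj_{0,l}^{-2s}$ is regular at $0$. For $\zeta_{\mathbb D}$ this follows from (6) with $\phi=1$. By the asymptotics of $j_{0,l}$, the last sum differs from the Hurwitz series $\sum_l(\pi(l-\frac14))^{-2s}$ by a function holomorphic for $\operatorname{Re}s>-\frac12$.

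Hence (15) continues $\zeta_\beta$ to $0$. Cauchy's formula lets us differentiate in $s$ under the integral:
$$
\zeta_\beta'(0)=\zeta_\pi'(0)+\int_\pi^\beta\frac2\alpha\,(a_{2,1}-\gamma a_{2,0})\,d\alpha.
$$
The integrand is continuous, so the determinant is $C^1$ and (2) holds.

Changing the radius to $R$ replaces $\zeta_\alpha(s)$ by $R^{2s}\zeta_\alpha(s)$, which gives the scaling law.

### Part (c)

By (2), (13) and $\alpha b=\pi$,
$$
-\frac d{d\alpha}\log\det\Delta_\alpha=\frac1{3\pi}+\frac\pi{12\alpha^2}-\frac1{8\alpha}\int\frac{2\gamma+\log q}{q}\,dm(q).
$$
Insert the definition (8) of $m$, and use $2\sin^2k\alpha=1-\cos2k\alpha$ and $2\cosh^2(u/2)=1+\cosh u$. The result is (3).

For $\alpha=\pi/2$, the measure $m$ is a mass $\frac12$ at $q=1$, so the value is $\frac2{3\pi}-\frac\gamma{4\pi}$. ∎

## References

1. C. L. Aldana and J. Rowlett, *A Polyakov formula for sectors*, J. Geom. Anal. 28 (2018), 1773–1839; arXiv:1411.7894.
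2. C. L. Aldana and J. Rowlett, *Correction to: A Polyakov formula for sectors*, J. Geom. Anal. 30 (2020), 3371–3372.
3. C. L. Aldana, K. Kirsten and J. Rowlett, *Polyakov formulas for conical singularities in two dimensions*, arXiv:2010.02776.
4. M. Bordag, K. Kirsten and J. S. Dowker, *Heat-kernels and functional determinants on the generalized cone*, Comm. Math. Phys. 182 (1996), 371–393.
5. M. Spreafico, *Zeta function and regularized determinant on a disc and on a cone*, J. Geom. Phys. 54 (2005), 355–371.
6. V. Kalvin, *Polyakov-Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities*, arXiv:1910.00104.
7. V. Kalvin, *Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary*, arXiv:2610.35383.
8. E. Krusell, *Polyakov-Alvarez formula for curvilinear polygonal domains with slits*, arXiv:2501.07682.
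9. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944, §§6.22, 13.2, 13.31, 15.53, 15.6.
10. T. P. Branson and P. B. Gilkey, *The asymptotics of the Laplacian on a manifold with boundary*, Comm. Partial Differential Equations 15 (1990), 245–272.
11. B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.
12. H. S. Carslaw, *The Green's function for a wedge of any angle, and other problems in the conduction of heat*, Proc. London Math. Soc. (2) 8 (1910), 365–374.
13. M. Yor, *Loi de l'indice du lacet brownien, et distribution de Hartman-Watson*, Z. Wahrsch. Verw. Gebiete 53 (1980), 71–95.
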